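# The degree of disintegration on arbitrary computable metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackerman, Freer and Roy proved that continuous disintegration of measures on $S\times T$ is strongly Weihrauch equivalent to the limit operator when $T=[0,1]$ and $S$ is $\mathbb N$ or $[0,1]$. We determine the degree for all nontrivial pairs of computable metric spaces. It depends only on $T$, is unchanged by prescribing both marginals, and equals the degree of extension by continuity from a dense sequence. We characterize the spaces on which a computable measure can have a noncomputable continuous disintegration. The equivalence with the limit operator can fail for an infinite compact subset of $[0,1]$. It holds for all non-discrete $T$ relative to an oracle $Z$ exactly when $Z\ge_T\emptyset''$. We also prove dichotomies for almost-everywhere and $L^1$ disintegration.

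## 1. Introduction

Computable metric spaces are assumed complete, and $\mathcal M(X)$ is the computable metric space of Borel probability measures on $X$. Let $\mu\in\mathcal M(S\times T)$ have marginal $\nu$ on $T$. A *disintegration* of $\mu$ is a measurable map $\kappa:T\to\mathcal M(S)$ with
$$\mu(A\times B)=\int_B\kappa(t)(A)\,d\nu(t)$$
for all Borel $A,B$. If $\nu$ has full support, at most one disintegration is continuous. The operator $D_{S,T}$ is defined on those $\mu$ for which $\nu$ has full support and a continuous disintegration exists. It returns this disintegration as an element of $C(T,\mathcal M(S))$.

### Previous results

The main theorem of Ackerman, Freer and Roy [1, §4] is
$$D_{\mathbb N,[0,1]}\equiv_{sW}D_{[0,1],[0,1]}\equiv_{sW}\lim .$$
They prove $D_{S,T}\le_{sW}\lim$ for all $S,T$, and the lower bound for these two pairs. In [2] they construct computable measures whose disintegration, given a real random variable, is continuous but noncomputable. They also show that conditioning is computable in the discrete setting.

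Hoyrup, Rojas and Weihrauch [8] show that computing Radon–Nikodym derivatives in $L^1$ reduces to $\lim$, with a matching lower bound for Lebesgue measure. Brattka [3], making a theorem of Pour-El and Richards [12] uniform, gives a general method for reducing $\lim$ to unbounded linear operators. I know of no previous determination of the degree of $D_{S,T}$ for general spaces.

### New results

If $S$ is a singleton or $T$ is finite, $D_{S,T}$ is trivially computable. We therefore make the following standing assumptions.

- $S$ has at least two points, and $\rho\in\mathcal M(S)$ is computable and not a point mass.
- $T$ is infinite, and $\nu\in\mathcal M(T)$ is computable with full support.
- The ideal points $t_0,t_1,\dots$ of $T$ are distinct. This is no loss of generality [6].

Such $\rho$ and $\nu$ always exist. Let $D_{\rho,\nu}$ be the restriction of $D_{S,T}$ to measures with marginals $\rho$ and $\nu$. Let $\operatorname{acc}T$ be the set of non-isolated points of $T$.

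Let $\mathrm{Ext}_T$ be the problem of *extension by continuity*: given the values $(f(t_j))_j$ of a continuous $f:T\to[0,1]$, find $f\in C(T,[0,1])$. A covering problem $L_T$ is defined in Section 2.

**Theorem A.**
$$D_{S,T}\equiv_{sW}D_{\rho,\nu}\equiv_{sW}\mathrm{Ext}_T\equiv_{sW}\mathrm{id}\times L_T .$$
*For any $\varepsilon>0$, the degree is unchanged if $D_{\rho,\nu}$ is restricted to measures having a continuous density with values in $[1-\varepsilon,1+\varepsilon]$ with respect to $\rho\otimes\nu$.*

For discrete $T$, let $\mathrm{Iso}_T$ be the problem, with no input, of finding $g:\mathbb N\to\mathbb N$ such that $B(t_j,2^{-g(j)})=\{t_j\}$ for all $j$. Call $T$ *computably discrete* if it is discrete and some such $g$ is computable.

Let $\mathrm{ACC}$ be all-or-co-unique choice on $\mathbb N$: given $p\in\mathbb N^{\mathbb N}$ with at most one nonzero entry, find $m$ such that $m+1$ does not occur in $p$. We have $\mathrm{ACC}\le_W\mathrm{LLPO}\le_W\mathrm{LPO}$.

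**Theorem B.**

1. *If $T$ is discrete, then $D_{S,T}\equiv_{sW}\mathrm{id}\times\mathrm{Iso}_T$. For every c.e. set $C$, the degree of $p\mapsto(p,C)$ arises in this way.*
2. *If $T$ is not discrete, then $D_{S,T}\equiv_{sW}\lim$ relative to $\emptyset''$. If $T$ is compact, $\emptyset'$ suffices. No oracle is needed if some co-c.e. compact set meets $\operatorname{acc}T$, or if some computable probability measure gives $\operatorname{acc}T$ positive mass.*
3. *Either $D_{S,T}\equiv_{sW}\lim$, or $\mathrm{ACC}\not\le_W D_{S,T}$.*
4. *Some computable $\mu\in\operatorname{dom}D_{\rho,\nu}$ has a noncomputable continuous disintegration if and only if $T$ is not computably discrete.*

A compact set is *co-c.e. compact* if its finite covers by ideal balls can be computably enumerated. Thus no oracle is needed when $T$ is computably compact or has a computable non-isolated point. In general, the oracles in part 2 are optimal.

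**Theorem C.**

1. *Let $t_0<t_1<\cdots$ be a computable sequence of rationals in $[0,1]$ with limit $\alpha$, and let $T_\alpha=\{t_j:j\in\mathbb N\}\cup\{\alpha\}$. Then $D_{S,T_\alpha}\equiv_{sW}\lim$ relative to $Z$ if and only if $\alpha\le_T Z$.*
2. *If $\alpha$ is noncomputable, then $D_{S,T_\alpha}$ is discontinuous and strictly below $\lim$. It sends every computable input to a map with a low name.*
3. *The equivalence $D_{S,T}\equiv_{sW}\lim$ holds relative to $Z$ for all infinite compact $T$ if and only if $Z\ge_T\emptyset'$. It holds relative to $Z$ for all non-discrete $T$ if and only if $Z\ge_T\emptyset''$.*

Finally, we consider two weaker kinds of output, defined precisely in Section 2.

- $D^{\mathrm{ae}}_{S,T}$ takes any $\mu$ having a disintegration whose restriction to some conull set is continuous. It returns a program, with oracle, that computes the disintegration almost everywhere. The conull set is not supplied, and full support is not assumed.
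- $D^1_{S,T}$ takes any $\mu$ and returns its disintegration in the $L^1$ sense.

The subscript $\rho,\nu$ again denotes restriction to the given marginals.

**Theorem D.**

1. $D^{\mathrm{ae}}_{S,T}\le_{sW}\lim$.
2. *If $\nu(\operatorname{acc}T)>0$, then $D^{\mathrm{ae}}_{\rho,\nu}\equiv_{sW}\lim$. Otherwise it has a continuous realizer.*
3. *If $\nu$ is not purely atomic, then $D^1_{\rho,\nu}\equiv_{sW}\lim$. Otherwise it has a continuous realizer.*

A version of part 1 with the conull set as extra input is suggested in [1, §2.1]. The upper bound in part 3 is essentially that of [8].

Our lower bounds use the idea, found in [1, 3, 12], of coding by a series of functions that are weakly small but large in norm. Lemma 6.1 adapts the forcing method behind the Posner–Robinson theorem [9, 11, 13]. See [10] for the connection between that theorem and reductions of the Turing jump.

## 2. Preliminaries

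We use the following standard facts [4, 5].

- $f\le_W g$ if and only if $f\le_{sW}\mathrm{id}\times g$.
- If $f\le_W\lim$, then $f\le_{sW}\lim$.
- $\lim\equiv_{sW}\widehat{\mathrm{LPO}}$, the problem of deciding, for each of countably many binary sequences, whether it is $0^\omega$.

A reduction *relative to $Z$* may use $Z$ in both reduction maps. A name of $x\in T$ is a sequence $(i_m)$ with $d(t_{i_m},x)<2^{-m}$. Open sets are named by enumerations of ideal balls. A *procedure* is a program together with an oracle.

### Test functions

For rational $r>0$, define the *hat*
$$b_{i,r}(t)=\max(0,1-d(t,t_i)/r).$$
*Test functions* are built from hats and rational constants using sums, products, maxima and minima. They can be enumerated together with bounds on their suprema and Lipschitz constants. We use the same terminology on $S$, and write $m(\phi)=\int\phi\,d m$.

A name of a probability measure is computably equivalent to a procedure that lower semicomputes the measures of open sets. Moreover, integration of continuous functions with a given bound is computable [7, §4].

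It follows that a name of $m\in\mathcal M(S)$ is equivalent to the list of values $m(\phi)$ on test functions. Likewise, a name of $\mu\in\mathcal M(S\times T)$ is equivalent to the list of values $\mu(\phi\otimes\psi)$. Indeed, if the balls $U_l,V_l$ have hats $\phi_l,\psi_l$, then the indicator of $\bigcup_l U_l\times V_l$ is the increasing limit of
$$1-\prod_{l\le n}\bigl(1-\min(1,n\phi_l)\otimes\min(1,n\psi_l)\bigr).$$
The same approximation shows that test functions are dense in $L^1$ of any Borel probability measure.

For a disintegration $\kappa$ and a test function $\phi$ on $S$, put $f_\phi(t)=\kappa(t)(\phi)$. Then
$$\nu(\psi f_\phi)=\mu(\phi\otimes\psi),$$
and computing $\kappa$ is equivalent to computing all the $f_\phi$.

An *a.e.-name* of a real function $f$ gives, for each open rational interval $I$, an open set equal to $f^{-1}(I)$ up to a $\nu$-null set. This is equivalent to a procedure computing $f$ on a conull set, as in [2]. An *$L^1$-name* is a sequence of test functions $\psi_k$ with $\|f-\psi_k\|_{L^1(\nu)}\le2^{-k}$. A name of either kind for $\kappa$ is a list of such names for all the $f_\phi$. When the marginals are not prescribed, $\nu$ here means the marginal of the input.

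With either kind of name, we can add or multiply by a given bounded continuous function. We can also integrate a function with a known bound. For a.e.-names, this follows from the lower semicomputability of $\nu\{f>a\}$ and $\nu\{f<a\}$.

### The covering problem

Write $B[i,n]=B(t_i,2^{-n})$, and define the c.e. relation
$$(i',n')\prec(i,n)\iff d(t_i,t_{i'})+2^{-n'}<2^{-n}.$$
If $x\in B[i,n]$, then $(i',n')\prec(i,n)$ whenever $x\in B[i',n']$ and $n'$ is large enough. By approximating distances, fix also a decidable relation $i\sim_n j$ such that
$$d(t_i,t_j)\le2^{-n}\ \Longrightarrow\ i\sim_n j\ \Longrightarrow\ d(t_i,t_j)<2^{1-n}.$$

Call $A\subseteq\mathbb N$ *locally finite* if each point of $T$ has a neighborhood containing $t_j$ for only finitely many $j\in A$. A pair $(i,n)$ is *clear* for $A$ if
$$t_j\notin B[i,n]\quad\text{for all }j\in A\text{ with }j\ge n.$$
Clearness is inherited downward under $\prec$. A *witness* for $A$ is a sequence of clear pairs whose balls cover $T$. If $A$ is locally finite, the list of all clear pairs is a witness.

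**Definition.** An instance of $L_T$ is a sequence $(A_k)$ of locally finite sets, given by their characteristic functions. A solution is a sequence of triples $(k,i,n)$ such that, for each $k$, the pairs occurring with $k$ form a witness for $A_k$.

We call $(k,i,n)$ clear if $(i,n)$ is clear for $A_k$. Every finite sequence of clear triples extends to a solution. Countably many instances can be merged into one. Since clearness is $\Pi^0_1$ in the instance,
$$\mathrm{id}\times L_T\le_{sW}\lim. \tag{1}$$

A *local bound* for $A$ at $x$ is a pair $(r,N)\in\mathbb Q_{>0}\times\mathbb N$ such that $t_j\notin B(x,r)$ for all $j\in A$ with $j\ge N$.

**Lemma 2.1.** *Witnesses for $A$ can be computably converted to and from procedures that, given any name of any $x\in T$, return a local bound for $A$ at $x$.*

*Proof.* Given a witness and $x$, find a listed pair $(i,n)$ and a rational $r>0$ with $d(x,t_i)+r<2^{-n}$. Return $(r,n)$.

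Conversely, run the procedure on all eventually constant names of ideal points. These names can be enumerated. Whenever it returns $(r,N)$ at $t_i$, list all $(i',n)$ with $n\ge N$ and $d(t_{i'},t_i)+2^{-n}<r$. These pairs are clear, and their balls cover $B(t_i,r)$.

On a name of an arbitrary $x$, the procedure returns some $(r,N)$ after reading a finite prefix. Every $t_i$ sufficiently close to $x$ has an eventually constant name with that prefix, and satisfies $x\in B(t_i,r)$. So the listed balls cover $T$. ∎

Finally, fix a computable nonincreasing sequence of positive rationals $\epsilon_j$ with
$$\epsilon_j\le2^{-j-2},\qquad \epsilon_j<d(t_a,t_b)\quad\text{for all }a<b\le j. \tag{2}$$

## 3. The upper bound in Theorem A

**Lemma 3.1.** *The following problem is Weihrauch reducible to $L_T$: find a continuous $f:T\to\mathbb R$, given reals $a(i,r)$, for $i\in\mathbb N$ and $r\in\mathbb Q_{>0}$, that satisfy*
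$$\inf_{B(t_i,r)}f\le a(i,r)\le\sup_{B(t_i,r)}f .$$

*Proof.* For each $\theta=2^{-k}$ we compute a locally finite set $A_k$, any witness for which lets us evaluate $f$ to within $5\theta$.

*Construction.* For $i\le j$, compute a rational $a_{ij}$ within $\theta$ of $a(i,\epsilon_j)$. Call $j$ *$n$-bad* if $j\ge n$ and there are $i,i'\le j$ with
$$i\sim_n j,\qquad i'\sim_n j,\qquad |a_{ij}-a_{i'j}|>3\theta .$$
In that case, the oscillation of $f$ on $B(t_j,3\cdot2^{-n})$ exceeds $\theta$.

Define $P_n$ recursively: $j\in P_n$ if $j$ is $n$-bad and no $j'<j$ in $P_n$ satisfies $j'\sim_n j$. The points indexed by $P_n$ are more than $2^{-n}$ apart. If $j$ is $n$-bad, then $t_j$ is at distance less than $2^{1-n}$ from one of them. Put $A_k=\bigcup_nP_n$. This set is decidable from the input, because all members of $P_n$ are at least $n$.

*Local finiteness.* Given $x$, choose $r$ so that $f$ has oscillation at most $\theta$ on $B(x,2r)$. If $3\cdot2^{-n}\le r$, no point indexed by $P_n$ lies in $B(x,r)$. Each of the finitely many remaining $P_n$ is uniformly separated, hence locally finite.

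*Evaluation.* Given $x$, use the witness to obtain a local bound $(r,N)$. Choose $n\ge N$ with $3\cdot2^{-n}\le r$, and put
$$V=B(x,2^{-n-1}),\qquad V_0=B(x,\epsilon_n/2).$$
No $n$-bad $j$ has $t_j\in V$. Otherwise some $j'\in P_n$, necessarily with $j'\ge N$, would have $t_{j'}\in B(x,r)$.

We claim that $f$ has oscillation at most $5\theta$ on $V_0$. By continuity it suffices to consider distinct ideal points $t_i,t_{i'}\in V_0$. By (2), $\max(i,i')>n$. Let
$$I=\{j\ge\max(i,i'):t_j\in V\}.$$
This set is nonempty. Each $j\in I$ satisfies $i\sim_nj$ and $i'\sim_nj$ and is not $n$-bad, so
$$|a(i,\epsilon_j)-a(i',\epsilon_j)|\le5\theta. \tag{3}$$

If $I$ is infinite, let $j\to\infty$ in (3) to get $|f(t_i)-f(t_{i'})|\le5\theta$.

If $I$ is finite, take $j=\max I$. All ideal points in $V$ have index at most $j$, and $B(t_i,\epsilon_j)\subseteq V$. By (2) and density, $B(t_i,\epsilon_j)=\{t_i\}$, so $a(i,\epsilon_j)=f(t_i)$. The same holds for $i'$, and (3) again gives the claim.

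Now find $i$ and a rational $r'>0$ with $d(x,t_i)+r'<\epsilon_n/2$. Then $|a(i,r')-f(x)|\le5\theta$. ∎

Taking $a(i,r)=f(t_i)$ gives $\mathrm{Ext}_T\le_WL_T$. For $D_{S,T}$, apply the lemma simultaneously to all $f_\phi$, with
$$a(i,r)=\frac{\mu(\phi\otimes b_{i,r})}{\mu(1\otimes b_{i,r})}.$$
The denominator is positive by full support, and the quotient is an average of $f_\phi$ over $B(t_i,r)$. Hence
$$\mathrm{Ext}_T\le_{sW}\mathrm{id}\times L_T,\qquad D_{\rho,\nu}\le_{sW}D_{S,T}\le_{sW}\mathrm{id}\times L_T. \tag{4}$$

## 4. The lower bound in Theorem A

We code an instance of $L_T$ into a continuous function, and then code that function into a measure.

A *probe system* consists of a computable nonincreasing sequence of positive rationals $\delta_j\to0$ and uniformly computable functions $h_j:T\to[-1,1]$. We require that $h_j$ vanish outside $B(t_j,\delta_j)$, and that $|h_j(z_j)|=1$ at some point $z_j$.

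Call $E\subseteq\mathbb N$ *sparse* if it is locally finite and $d(t_i,t_j)>3\delta_i$ for all $i<j$ in $E$. The balls $B(t_j,\delta_j)$, $j\in E$, then form a disjoint, locally finite family. So
$$h_E=\sum_{j\in E}h_j$$
is continuous, and $|h_E|\le1$.

**Lemma 4.1.** *A locally finite set $A$ can be computably partitioned into sparse sets $A^0,A^1,\dots$ in such a way that $A$ and a sequence of witnesses for the $A^c$ uniformly compute a witness for $A$.*

*Proof.* Fix a decidable relation $R$ on pairs $i<j$ with
$$d(t_i,t_j)\le3\delta_i\ \Longrightarrow\ R(i,j)\ \Longrightarrow\ d(t_i,t_j)<4\delta_i .$$
Give each $j\in A$, in increasing order, the least color not given to any $i<j$ in $A$ with $R(i,j)$. The color classes $A^c$ are sparse.

Given $x$, compute local bounds $(r_c,N_c)$ for the $A^c$. Increase $N_c$ so that $4\delta_{N_c}<r_c/2$. Search for a color $c$ and a positive rational $r\le r_c/2$ such that
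$$d(x,t_i)>4\delta_i+r \tag{5}$$
for all $i\in A^c$ with $i<N_c$. Only finitely many $i\in A$ satisfy $d(x,t_i)\le4\delta_i$. Any color unused by these indices works with small $r$, so the search ends.

By the choice of $N_c$, (5) then holds for all $i\in A^c$. If $j$ has color at least $c$, then $d(t_i,t_j)<4\delta_i$ for some $i\in A^c$, and so $t_j\notin B(x,r)$. Combining $r$ with the local bounds for the finitely many colors below $c$ gives a local bound for $A$. Apply Lemma 2.1. ∎

**Lemma 4.2.** *Fix a probe system. From an instance of $L_T$ one can compute sparse sets $E_0,E_1,\dots$ such that the instance and any name of the continuous function*
$$F=\sum_e5^{-e}h_{E_e}$$
*uniformly compute a solution. Moreover, $|F|\le5/4$.*

*Proof.* Let $(E_e)$ list all the sets $A_k^c$ given by Lemma 4.1. It suffices to compute witnesses for the $E_e$.

First, a sparse set $E$ and a witness for it compute $h_E$. Indeed, take a local bound $(r,N)$ at $x$, with $N$ increased so that $\delta_N\le r$. Then $h_E(x)=\sum_{j\in E,\,j<N}h_j(x)$.

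We now proceed by recursion on $e$. Using the witnesses already obtained, compute
$$G_e=5^e\Bigl(F-\sum_{e'<e}5^{-e'}h_{E_{e'}}\Bigr).$$
Then $|G_e-h_{E_e}|\le1/4$. The open set $O=\{|G_e|<1/2\}$ therefore contains no $z_j$ with $j\in E_e$, and it contains every point outside $\bigcup_{j\in E_e}B(t_j,\delta_j)$.

Given $x$, run the following two searches in parallel. At least one succeeds.

- Search for $j\in E_e$ with $x\in B(t_j,\delta_j)$. By sparseness, $(\delta_j,j+1)$ is then a local bound.
- Search the name of $O$ for a ball containing $x$, and obtain $r$ with $B(x,2r)\subseteq O$. Choose $N$ with $\delta_N\le r$. Then $(r,N)$ is a local bound, since $j\ge N$ and $t_j\in B(x,r)$ imply $z_j\in O$.

Lemma 2.1 gives a witness for $E_e$. ∎

The next lemma makes the integrals of $F$ computable from the instance alone.

**Lemma 4.3.** *There is a probe system for which $\nu(\psi h_E)$ is computable uniformly from a sparse set $E$ and a test function $\psi$.*

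*Proof.* Compute $0=N_0<N_1<\cdots$ such that the sets $Y_m=\bigcup_{i<N_m}B[i,m]$ satisfy $\nu(T\setminus Y_m)\le2^{-m}$. For $N_m\le j<N_{m+1}$, put $\delta_j=4\cdot2^{-m}$. We can effectively select a true alternative among the following two.

(i) $d(t_i,t_j)>2\cdot2^{-m}$ for all $i<N_m$. In this case put $h_j=b_{j,2^{-m}}$. It vanishes on $Y_m$.

(ii) $d(t_i,t_j)<3\cdot2^{-m}$ for some $i<N_m$. In this case find such an $i$ and a rational $r$ with $0<r<\min(2^{-m},d(t_i,t_j)/2)$. With $b=b_{j,r}$ and $b'=b_{i,r}$, put
$$h_j=\frac{\nu(b')\,b-\nu(b)\,b'}{\max(\nu(b),\nu(b'))}.$$
Then $\nu(h_j)=0$, and $|h_j|$ attains its maximum $1$ at $t_i$ or $t_j$.

This defines a probe system. For sparse $E$ we have $\sum_{j\in E}|h_j|\le1$. In case (ii), $\nu(\psi h_j)=\nu\bigl((\psi-\psi(t_j))h_j\bigr)$. Consequently
$$\sum_{\substack{j\in E\\N_m\le j<N_{m+1}}}|\nu(\psi h_j)|\le2^{-m}\bigl(\|\psi\|_\infty+4\operatorname{Lip}\psi\bigr).$$
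By dominated convergence, $\nu(\psi h_E)=\sum_{j\in E}\nu(\psi h_j)$. The displayed bound gives a computable rate of convergence. ∎

Fix a computable injection $\chi:\mathbb N^{\mathbb N}\to[0,1]$ whose inverse is computable on its range. For example, send $p$ to the point of the middle-thirds Cantor set coded by $0^{p(0)}10^{p(1)}1\cdots$.

**Lemma 4.4.** *For $p$ in a subset of $\mathbb N^{\mathbb N}$, let $F_p:T\to[-2,2]$ be continuous. Suppose $\nu(\psi F_p)$ is computable from $p$ and the test function $\psi$. Let $0<\varepsilon<1$. Then from $p$ one can compute $\mu_p\in\operatorname{dom}D_{\rho,\nu}$ such that:*

- *$\mu_p$ has a continuous density with values in $[1-\varepsilon,1+\varepsilon]$ with respect to $\rho\otimes\nu$;*
- *any name of its continuous disintegration uniformly computes $p$ and a name of $F_p$.*

*The second assertion also holds for a.e.-names and for $L^1$-names.*

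*Proof.* Choose a hat on $S$ that is not $\rho$-a.e. constant, and subtract its mean. This gives a computable $u$ with $|u|\le1$, $\rho(u)=0$ and $\rho(u^2)>0$. Choose $g$ on $T$ in the same way for $\nu$. Put
$$\widetilde F_p=F_p-\nu(F_p)-\frac{\nu(gF_p)}{\nu(g^2)}\,g+\chi(p)\,g .$$
These functions are uniformly bounded, and
$$\nu(\widetilde F_p)=0,\qquad \nu(g\widetilde F_p)=\chi(p)\,\nu(g^2).$$
Fix a rational $c>0$ with $c|\widetilde F_p|\le\varepsilon$ for all $p$, and define
$$d\mu_p(s,t)=\bigl(1+c\,u(s)\widetilde F_p(t)\bigr)\,d\rho(s)\,d\nu(t).$$
This is a probability measure with marginals $\rho,\nu$. Its integrals of products of test functions are computable from $p$, so $\mu_p$ is too. It has the continuous disintegration $\kappa(t)=(1+c\widetilde F_p(t)u)\rho$, and
$$\widetilde F_p(t)=\frac{\kappa(t)(u)}{c\,\rho(u^2)}.$$
Thus a name of $\kappa$, of any of the three kinds, gives a name of $\widetilde F_p$ of the same kind. Integrating against $g$ recovers $\chi(p)$, hence $p$. From $p$ we compute the continuous function $F_p-\widetilde F_p$, and so recover $F_p$. ∎

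**Proof of Theorem A.** Let $p$ be a name of an instance of $\mathrm{id}\times L_T$.

Let $F_p$ be the function of Lemma 4.2 for the probes of Lemma 4.3. It satisfies the hypothesis of Lemma 4.4. The disintegration of $\mu_p$ yields $p$ and $F_p$, and hence a solution. So $\mathrm{id}\times L_T\le_{sW}D_{\rho,\nu}$, using only densities with values in $[1-\varepsilon,1+\varepsilon]$.

For $\mathrm{Ext}_T$, use instead the probes $h_j=b_{j,\epsilon_j}$, with $\delta_j=\epsilon_j$. Since $h_j(t_i)=0$ for $j>i$, the values $F_p(t_i)$ are computable from $p$. Apply $\mathrm{Ext}_T$ to
$$f=\bigl(F_p-F_p(t_0)+\chi(p)+3\bigr)/7,$$
which takes values in $[0,1]$. From $f(t_0)$ we recover $p$, and then we recover $F_p$. Hence $\mathrm{id}\times L_T\le_{sW}\mathrm{Ext}_T$. The reverse reductions are (4). ∎

## 5. Proof of Theorem B

By Theorem A we may work with $L_T$.

A *selector* is a procedure with the following behavior. Given a sequence of pairs $(i,n)$ whose balls cover $T$, it returns finitely many of them. For at least one returned pair, $d(t_i,t_j)\le2^{-n}$ for infinitely many $j$.

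**Lemma 5.1.** *From $p\in2^{\mathbb N}$ one can compute the characteristic function of a finite set $A_p$ such that $p$, a witness for $A_p$, and a selector uniformly decide whether $p=0^\omega$.*

*Proof.* Put $A_{0^\omega}=\emptyset$. Suppose the first $1$ of $p$ is at position $s$. For each $i,n\le s$, put into $A_p$ the least $j\ge s$ with $i\sim_nj$, if there is one. Whether $j\in A_p$ is decidable from $p(0),\dots,p(j)$.

Given a witness, enumerate the pairs $(i,n)$ with $n\ge1$ such that $(i,n-1)$ is $\prec$-below a pair of the witness. Their balls cover $T$. Apply the selector, and let $M$ bound all coordinates of the returned pairs.

Suppose the first $1$ of $p$ is at a position $s\ge M$. For some returned pair $(i,n)$, infinitely many $j$ satisfy $i\sim_nj$. So $A_p$ contains some $j\ge s\ge n$ with $t_j\in B[i,n-1]$. This contradicts the clearness of $(i,n-1)$. Hence $p=0^\omega$ if and only if its first $M$ entries vanish. ∎

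Applying the lemma to countably many sequences at once, and using (1), we obtain:

> $(*)$ If $T$ has a $Z$-computable selector, then $D_{S,T}\equiv_{sW}\lim$ relative to $Z$.

**Lemma 5.2.** *Suppose that $K$ (on instances) and $H$ (on solutions) reduce $\mathrm{ACC}$ to $L_T$, relative to some oracle. Let $\sigma$ be a finite sequence of triples that are clear for $K(0^\omega)$. If $H$, with original input $0^\omega$, answers after reading only $\sigma$ from the solution, then some ball occurring in $\sigma$ is infinite.*

*Proof.* Let the answer be $m$, and suppose all the balls are finite. Then the clearness of the triples in $\sigma$ depends on only finitely many bits of the instance. By continuity of $K$, they remain clear for $K(p)$ when $p=0^s(m+1)0^\omega$ and $s$ is large. So $\sigma$ extends to a solution of $K(p)$. For large $s$, the map $H$ still answers $m$ on $p$ and this solution. That answer is wrong. ∎

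**Part 1.** Let $T$ be discrete, so that $T=\{t_j:j\in\mathbb N\}$. If $g$ solves $\mathrm{Iso}_T$, then the pairs $(j,\max(g(j),j+1))$ form a witness for every $A$.

Conversely, $A=\mathbb N$ is locally finite. A local bound for it at $t_j$ gives a ball about $t_j$ contained in $\{t_0,\dots,t_{N-1}\}$. We can effectively shrink this ball to $\{t_j\}$. Thus $L_T\equiv_W\mathrm{Iso}_T$.

For a c.e. set $C$, take
$$T=\{2e:e\in\mathbb N\}\cup\{2e+2^{-s}:e\text{ enters }C\text{ at stage }s\}\subseteq\mathbb R .$$
An isolating radius at $2e$ bounds the stage at which $e$ can enter $C$. Conversely, $C$ computes isolating radii. This gives the stated degree.

**Part 2.** By $(*)$ it suffices to give a selector in each case. An open ball meeting $\operatorname{acc}T$ contains infinitely many $t_j$.

- If $T$ is not discrete, use $\emptyset''$ to find a ball of the cover containing infinitely many $t_j$. This is a $\Pi^0_2$ condition.
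- If $T$ is compact, use $\emptyset'$ to find finitely many pairs whose closed balls contain every $t_j$. This is a $\Pi^0_1$ condition.
- If a co-c.e. compact set meets $\operatorname{acc}T$, wait for a finite subcover of that set.
- If $m$ is a computable probability measure and $m(\operatorname{acc}T)>\eta>0$ with $\eta$ rational, wait for finitely many balls whose union has measure greater than $1-\eta$.

**Part 3.** Suppose $K,H$ computably reduce $\mathrm{ACC}$ to $L_T$. We show that any solution $q$ of the computable instance $K(0^\omega)$ uniformly computes a selector.

Given a cover, enumerate the triples $(k,i,n)$ for which $(i,n)$ is $\prec$-below both a pair of the cover and a pair of the $k$th witness in $q$. This is again a solution of $K(0^\omega)$. Run $H$ on it until it answers. By Lemma 5.2, one of the balls it has read is infinite. For each ball read, return a member of the cover containing it.

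Now merge $K(0^\omega)$ with countably many of the sets from Lemma 5.1. One application of $L_T$ supplies both the selector and the witnesses. Hence $\widehat{\mathrm{LPO}}\le_WL_T$, and $D_{S,T}\equiv_{sW}\lim$.

**Part 4.** If $T$ is computably discrete, $D_{S,T}$ is computable by part 1. Otherwise, by Theorem A, it suffices to find a computable instance of $L_T$ with no computable solution. If $T$ is discrete, take $A_k=\mathbb N$ for all $k$.

Suppose instead that $x\in\operatorname{acc}T$. Let $(W_e)$ enumerate the c.e. sets of triples, and compute rationals $d_{ij}$ within $2^{-j}$ of $d(t_i,t_j)$. Let $A_e$ consist of the least $j$, if any, for which some triple $(e,i,n)$ enumerated into $W_e$ by stage $j$ satisfies
$$n\le j,\qquad d_{ij}+2^{-j}<2^{-n}.$$
Then $(A_e)$ is a computable instance.

Suppose $W_e$ were the set of triples of a solution. It would contain some $(e,i,n)$ with $x\in B[i,n]$. Since $x$ is a limit of points $t_j$ with arbitrarily large indices, $A_e$ would be nonempty. The triple responsible for its element is then not clear, a contradiction. ∎

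## 6. Proof of Theorem C

Consider the following hypothesis on a point $x\in T$ and an oracle $Z$.

> $(\dagger)$ The point $x$ is not $Z$-computable. There is a partial $Z$-computable function $J$ such that $J(i,n)$ is defined whenever $d(t_i,x)>2^{-n}$. Whenever it is defined, $J(i,n)$ is a complete finite list of $\{j:t_j\in B[i,n]\}$.

Assume $(\dagger)$, and fix a $Z$-computable instance $(A_k)$ of $L_T$. Call a triple $(k,i,n)$ *harmless* if it is clear and $J(i,n)$ is defined. The harmless triples form a $Z$-c.e. set, and their balls are finite.

Every $y\ne x$ has a finite neighborhood, so it is an isolated ideal point $t_i$. For large $n$, the triple $(k,i,n)$ is then harmless. Consequently, a sequence of clear triples is a solution provided it contains all harmless triples and, for each $k$, a triple $(k,i,n)$ with $x\in B[i,n]$.

Let $\mathcal E$ be a set of finite sequences of triples. Say that $\sigma$ *avoids* $\mathcal E$ if $\sigma\tau\notin\mathcal E$ for every finite, possibly empty, sequence $\tau$ of harmless triples. Appending harmless triples preserves avoidance.

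**Lemma 6.1.** *Suppose $\mathcal E$ is $Z$-c.e. and $\sigma$ avoids $\mathcal E$. For every $k$ there is a clear triple $(k,i,n)$ such that $x\in B[i,n]$ and $\sigma^\frown(k,i,n)$ avoids $\mathcal E$.*

*Proof.* Suppose this fails for $k$. Fix a pair $(i_0,n_0)$ that is clear for $A_k$ and has $x\in B[i_0,n_0]$. The set
$$Q=\{(i,n)\prec(i_0,n_0):\sigma^\frown(k,i,n)\text{ does not avoid }\mathcal E\}$$
is $Z$-c.e., and its members are clear for $A_k$. By assumption it contains every pair with $x\in B[i,n]$ and $n$ sufficiently large.

No $(i,n)\in Q$ has $d(t_i,x)>2^{-n}$. Otherwise $(k,i,n)$ would be harmless, and appending it would preserve avoidance. So by enumerating $Q$ we can approximate $x$ to any prescribed precision. This contradicts $(\dagger)$. ∎

**Proposition 6.2.** *Under $(\dagger)$, $\mathrm{ACC}\not\le_WL_T$ relative to $Z$.*

*Proof.* Suppose $K,H$ form such a reduction, and use the instance $K(0^\omega)$. Let $\mathcal E$ be the set of finite sequences on which $H$, with original input $0^\omega$, produces an answer. This set is $Z$-c.e. and closed under extension. By Lemma 5.2, the empty sequence avoids it.

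Starting from the empty sequence, at stage $k$ append the $k$th harmless triple and then a triple given by Lemma 6.1 for $k$. Avoidance is preserved at every stage. The result is a solution on which $H$ never answers, a contradiction. ∎

**Part 1.** If $\alpha\le_TZ$, then waiting for a ball containing $\alpha$ is a $Z$-computable selector, and $(*)$ applies.

Otherwise $(\dagger)$ holds with $x=\alpha$. To compute $J(i,n)$, search for $M$ with $t_M>t_i+2^{-n}$ and inspect the rationals $t_0,\dots,t_M$. By Proposition 6.2 and Theorem A, even $\mathrm{ACC}$ fails to reduce to $D_{S,T_\alpha}$ relative to $Z$.

**Part 2.** The operator is discontinuous because it is equivalent to $\lim$ relative to $\alpha$. It is strictly below $\lim$ by the preceding paragraph with $Z=\emptyset$. For the last assertion, by (4) it suffices to give a low solution to each computable instance of $L_{T_\alpha}$.

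Let $\mathcal H_e$ be the c.e. set of finite sequences on which the $e$th oracle machine halts on input $e$. We build a finite sequence $\sigma$ of clear triples while maintaining that it avoids a finite union $\mathcal E$ of the sets $\mathcal H_e$. Both are initially empty. Stage $e$ has two steps.

1. If $\sigma$ avoids $\mathcal H_e$, replace $\mathcal E$ by $\mathcal E\cup\mathcal H_e$. Otherwise extend $\sigma$ into $\mathcal H_e$ by harmless triples.
2. Append the $e$th harmless triple, and then a triple given by Lemma 6.1 for $k=e$.

Avoidance and clearness are $\Pi^0_1$ conditions, and $\alpha\le_T\emptyset'$. So the construction is computable in $\emptyset'$. It produces a solution $q$, and step 1 decides whether $e\in q'$. Hence $q'\le_T\emptyset'$.

**Part 3.** Sufficiency in both assertions follows from Theorem B(2). Necessity for compact spaces follows from part 1, with a left-c.e. real $\alpha\equiv_T\emptyset'$.

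Now suppose $Z$ works for all non-discrete spaces. Then $Z\ge_T\emptyset'$ by the compact case. Let $(W_e)$ enumerate the c.e. subsets of $\mathbb N$, and define
$$x(e)=\begin{cases}1&\text{if }W_e\text{ is infinite},\\2+|W_e|&\text{otherwise.}\end{cases}$$
Then $x\ge_T\emptyset''$. For finite strings $\sigma$ of positive integers, the relation "$\sigma$ is a prefix of $x$" is $\Pi^0_2$. So there are uniformly c.e. sets $V_\sigma$ that are infinite exactly when $\sigma$ is a prefix of $x$. With $\#$ a computable injective coding of these strings, put
$$E=\{\tau:|V_\sigma|\ge\#\tau\text{ for every prefix }\sigma\text{ of }\tau\},$$
$$T=\{\tau0^\omega:\tau\in E\}\cup\{x\}\subseteq\mathbb N^{\mathbb N}.$$

The set $E$ is c.e. and contains every prefix of $x$. Every cylinder $[\sigma]$ not containing $x$ has finite intersection with $T$. Indeed, if $\sigma$ contains a zero, the intersection has at most one point. Otherwise its points $\tau0^\omega$ satisfy $\#\tau\le|V_\sigma|<\infty$.

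Thus $T$ is closed and $\operatorname{acc}T=\{x\}$. With the usual ultrametric and the points $\tau0^\omega$ as ideal points, it is a computable metric space.

The oracle $\emptyset'$, and hence $Z$, computes a function $J$ as in $(\dagger)$: search for $M$ such that no $t_j$ with $j>M$ lies in the given cylinder, and inspect $t_0,\dots,t_M$. Since $Z$ works for $T$, Proposition 6.2 shows that $x$ is $Z$-computable. Therefore $Z\ge_T\emptyset''$. ∎

## 7. Proof of Theorem D

### Upper bounds

In this subsection $\nu$ is the marginal of an arbitrary input $\mu$. We treat all $f=f_\phi$ simultaneously.

For rationals $a<c$, the statement "$a\le f\le c$ almost everywhere on $B(t_i,r)$" is equivalent to
$$a\,\mu(1\otimes w)\le\mu(\phi\otimes w)\le c\,\mu(1\otimes w)$$
for all $w=b_{i,r}\max(\psi,0)$ with $\psi$ a test function. This follows from the density of test functions in $L^1(\nu)$. The condition is $\Pi^0_1$ in a name of $\mu$, so one application of $\lim$ decides all such statements.

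For an open rational interval $I$, let $O_I$ be the union of the balls for which the statement holds with some $[a,c]\subset I$. Then $O_I\setminus f^{-1}(I)$ is null. If $C$ is conull and $f|_C$ is continuous, then $C\cap f^{-1}(I)\subseteq O_I$. So $(O_I)$ is an a.e.-name of $f$. This proves part 1.

For a test function $\psi$,
$$\|f-\psi\|_1=\sup_w\bigl(\mu(\phi\otimes w)-\mu(1\otimes\psi w)\bigr),$$
where $w$ ranges over test functions truncated to $[-1,1]$. Thus "$\|f-\psi\|_1\le2^{-k}$" is also $\Pi^0_1$ in $\mu$, and $D^1_{S,T}\le_{sW}\lim$.

### The continuous cases

Return to the fixed marginals $\rho,\nu$. It suffices to give algorithms relative to an oracle that does not depend on $\mu$.

If $\nu(\operatorname{acc}T)=0$, take an oracle listing the isolated points with isolating radii. At these points $\kappa$ is computed by elementary conditioning, and they form a conull set.

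If $\nu$ is purely atomic, take an oracle listing its atoms and their masses. For an atom $y$, let $b_r(t)=\max(0,1-d(t,y)/r)$. Then
$$\bigl|\mu(\phi\otimes b_r)-f_\phi(y)\nu\{y\}\bigr|\le\|\phi\|_\infty\bigl(\nu(b_r)-\nu\{y\}\bigr).$$
The last factor is computable from the oracle and tends to zero with $r$. So we can compute $f_\phi(y)$. We can then compute
$$\|f_\phi-\psi\|_1=\sum_y\nu\{y\}\,|f_\phi(y)-\psi(y)|$$
for every test function $\psi$, and find an $L^1$-name by search.

### Lower bounds

Let $p$ be an instance of $\widehat{\mathrm{LPO}}$. Let $s_e$ be the position of the first $1$ in its $e$th sequence, with $s_e=\infty$ if there is none.

In each case we will choose a rational $0<\lambda\le1/5$ and a computable sequence of test functions $v_s$ with $|v_s|\le1$. They will satisfy $\nu(\psi v_s)\to0$ at a rate computable from the test function $\psi$. Put $v_\infty=0$ and
$$F_p=\sum_e\lambda^ev_{s_e}.$$
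To approximate $\nu(\psi v_{s_e})$, it suffices to inspect a sufficiently long prefix of the $e$th sequence. So Lemma 4.4 applies, and a name of the disintegration of $\mu_p$ gives $p$ and a name of $F_p$ of the same kind.

We recover the $s_e$ recursively. Knowing $s_{e'}$ for $e'<e$, we obtain a name, again of the same kind, of the continuous function
$$G_e=\lambda^{-e}\Bigl(F_p-\sum_{e'<e}\lambda^{e'}v_{s_{e'}}\Bigr),\qquad |G_e-v_{s_e}|\le\tfrac54\lambda. \tag{6}$$
It remains to decide whether $s_e=\infty$. If it is finite, we read its value from $p$.

**Part 2.** Fix a rational $\eta$ with $0<\eta<\nu(\operatorname{acc}T)$, and let $\lambda=1/5$. Enumerate all finite lists of ideal balls whose union has measure greater than $1-\eta$. Call their unions $U_0,U_1,\dots$.

Each $U_l$ meets $\operatorname{acc}T$, so it contains infinitely many ideal points, and hence ideal points of arbitrarily small mass. For each $l\le s$ we can therefore find a hat centered in $U_l$ with integral less than $2^{-s}/(s+1)$. Let $v_s$ be the maximum of these hats. Then $\nu(v_s)<2^{-s}$, and $v_s$ takes the value $1$ in every $U_l$ with $l\le s$.

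The a.e.-name of $G_e$ gives an open set $O$ equal to $\{G_e<1/2\}$ up to a null set. The open set $O\cap\{G_e>1/2\}$ is null, hence empty by full support.

Search in parallel for a $1$ in the $e$th sequence, and for an index $l$ such that all balls of the $l$th list appear in the name of $O$. If $s_e=\infty$, then $O$ is conull by (6), so one of the searches always succeeds.

If the second search succeeds, then $l\le s_e<\infty$ is impossible, since (6) would give a point of $U_l\subseteq O$ where $G_e\ge3/4$. Inspecting the first $l$ entries therefore decides whether $s_e=\infty$.

**Part 3.** Let $X$ be the complement of the set of atoms of $\nu$. Fix a rational $\eta$ with $0<\eta<\nu(X)$, and let $\lambda=\eta/5$. Enumerate the test functions as $\psi_0,\psi_1,\dots$. Search for a test function $v_s$, truncated to $[-1,1]$, such that
$$\|v_s\|_1>\eta,\qquad |\nu(\psi_lv_s)|<2^{-s}\quad\text{for all }l\le s.$$
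These conditions are c.e.

To see that they can be met, recall Lyapunov's theorem that a finite non-atomic $\mathbb R^n$-valued measure has convex range. It gives $Y\subseteq X$ with
$$\int_Y\psi_l\,d\nu=\tfrac12\int_X\psi_l\,d\nu\quad\text{for all }l\le s.$$
Any truncated test function sufficiently close in $L^1$ to $1_Y-1_{X\setminus Y}$ satisfies the conditions.

By (6), $\|G_e\|_1\le\eta/4$ if $s_e=\infty$, and $\|G_e\|_1>3\eta/4$ otherwise. An $L^1$-name distinguishes these cases.

In both parts we have strongly reduced $\widehat{\mathrm{LPO}}$, and hence $\lim$, to the disintegration problem. ∎

## References

1. N. L. Ackerman, C. E. Freer, D. M. Roy, *On computability and disintegration*, Math. Structures Comput. Sci. 27 (2017). arXiv:1509.02992.
2. N. L. Ackerman, C. E. Freer, D. M. Roy, *On the computability of conditional probability*, J. ACM 66 (2019). arXiv:1005.3014.
3. V. Brattka, *Computable invariance*, Theoret. Comput. Sci. 210 (1999).
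4. V. Brattka, G. Gherardi, *Weihrauch degrees, omniscience principles and weak computability*, J. Symbolic Logic 76 (2011). arXiv:0905.4679.
5. V. Brattka, G. Gherardi, A. Pauly, *Weihrauch complexity in computable analysis*, in Handbook of Computability and Complexity in Analysis, Springer, 2021. arXiv:1707.03202.
6. V. Gregoriades, T. Kispéter, A. Pauly, *A comparison of concepts from computable analysis and effective descriptive set theory*, Math. Structures Comput. Sci. 27 (2017). arXiv:1403.7997.
7. M. Hoyrup, C. Rojas, *Computability of probability measures and Martin-Löf randomness over metric spaces*, Inform. and Comput. 207 (2009).
8. M. Hoyrup, C. Rojas, K. Weihrauch, *Computability of the Radon–Nikodym derivative*, Computability 1 (2012). arXiv:1112.2838.
9. C. G. Jockusch, R. A. Shore, *Pseudo-jump operators II: transfinite iterations, hierarchies and minimal covers*, J. Symbolic Logic 49 (1984).
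10. P. Lutz, *The Solecki dichotomy and the Posner–Robinson theorem are almost equivalent*, arXiv:2301.07259.
11. D. B. Posner, R. W. Robinson, *Degrees joining to $0'$*, J. Symbolic Logic 46 (1981).
12. M. B. Pour-El, J. I. Richards, *Computability in Analysis and Physics*, Springer, 1989.
13. R. A. Shore, T. A. Slaman, *Defining the Turing jump*, Math. Res. Lett. 6 (1999).
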